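# A short proof of convergence for Self-Healing Umbrella Sampling and the Wang–Landau algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fort, Jourdain, Lelièvre and Stoltz proved that the Wang–Landau algorithm with random step sizes converges, and deduced the convergence of Self-Healing Umbrella Sampling (SHUS). We give a short, self-contained proof of both results under weaker hypotheses. It needs no recurrence estimate and no general theorem on stochastic approximation or adaptive Markov chains. One averaging lemma gives both the convergence of the weights and the law of large numbers. The step-size conditions for SHUS hold on every trajectory, by a telescoping sum.

## 1. Setting and results

### 1.1 The algorithm

Let $\pi$ be a positive probability density on a $\sigma$-finite measure space $(\mathsf X,\lambda)$. We identify densities with measures, write $\pi f=\int f\pi\,d\lambda$, and let $\|\cdot\|$ be the supremum norm. Fix a measurable partition $A_1,\dots,A_d$ of $\mathsf X$ with $\theta_\star(i):=\pi(A_i)>0$. Let $I(x)$ be the index of the set containing $x$.

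For a positive probability vector $\theta$ on $\{1,\dots,d\}$, let $\pi_\theta$ be the probability density proportional to $\pi(x)/\theta(I(x))$. Let $P_\theta$ be the Metropolis–Hastings kernel with target $\pi_\theta$ and proposal density $q$:

$$
P_\theta f(x)=f(x)+\int \big(f(y)-f(x)\big)k_\theta(x,y)\,\lambda(dy),\qquad
k_\theta(x,y)=\min\Big\{q(x,y),\ q(y,x)\frac{\pi_\theta(y)}{\pi_\theta(x)}\Big\}.
$$

Since $\pi_\theta(x)k_\theta(x,y)$ is symmetric, $\pi_\theta P_\theta=\pi_\theta$.

The algorithm produces states $X_n\in\mathsf X$, weights $w_n\in(0,\infty)^d$ and step sizes $\gamma_n\ge0$, all adapted to a filtration $(\mathcal F_n)$. The initial pair $(X_0,w_0)$ may be random. Put

$$
S_n=\sum_i w_n(i),\qquad \theta_n=w_n/S_n,\qquad J_n=I(X_n).
$$

For $n\ge1$, the conditional law of $X_n$ given $\mathcal F_{n-1}$ is $P_{\theta_{n-1}}(X_{n-1},\cdot)$, and

$$
w_n(i)=w_{n-1}(i)\big(1+\gamma_n\mathbf 1_{\{i=J_n\}}\big). \tag{1}
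$$

This is the Wang–Landau algorithm [14] with general step sizes. SHUS [11] is the case $\gamma_n=b/S_{n-1}$, where $b>0$ is a constant. The variant SHUS$^\alpha$ of [6], for $1/2<\alpha<1$, is the case $\gamma_n=b\,[\log(1+S_{n-1})]^{-\alpha/(1-\alpha)}$.

We write $\pi_n,P_n$ for $\pi_{\theta_n},P_{\theta_n}$, and $\pi_\star,P_\star$ for $\pi_{\theta_\star},P_{\theta_\star}$. Following [6, Definition 1], the algorithm **converges** if the following hold for every bounded measurable $f$.

- **(i)** $\theta_n\to\theta_\star$ almost surely (a.s.).
- **(ii)** $\mathbb E f(X_n)\to\pi_\star f$, and $\frac1N\sum_{n=1}^N f(X_n)\to\pi_\star f$ a.s.
- **(iii)** With $Y_n=d\,\theta_{n-1}(J_n)f(X_n)$, we have $\mathbb EY_n\to\pi f$, and $\frac1N\sum_{n=1}^NY_n\to\pi f$ a.s.

### 1.2 Previous results

The main theorem of Fort, Jourdain, Lelièvre and Stoltz [6, Theorem 1] proves convergence for $\mathsf X\subseteq\mathbb R^D$ under three assumptions:

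- $0<\inf\pi\le\sup\pi<\infty$.
- The proposal $q$ is symmetric and $\inf q>0$.
- The steps are positive, predictable, non-increasing and bounded by a deterministic sequence tending to $0$. They satisfy $\sum\gamma_n=\infty$ and $\sum\gamma_n^2<\infty$ a.s.

They then verify the step-size conditions for SHUS and SHUS$^\alpha$ [6, Theorem 2 and Proposition 4].

Their proof extends that of Fort, Jourdain, Kuhn, Lelièvre and Stoltz [5] for deterministic steps and a linearized update. It has four parts:

1. An analysis of the return times to the set of smallest weight shows that $\theta_n$ visits a compact subset of the open simplex infinitely often.
2. Poisson-equation estimates, with the stability and convergence theorems of Andrieu, Moulines and Priouret [2], give (i).
3. The adaptive MCMC theory of Fort, Moulines and Priouret [8] gives (ii) and (iii).
4. A coupling bound on the return times, followed by separate estimates for SHUS and SHUS$^\alpha$, gives $\sum\gamma_n^2<\infty$.

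The later extension to partial biasing [7] also goes through a recurrence theorem. Dai and Liu [4] interpret Wang–Landau as stochastic gradient descent on a convex function. Their proof of almost sure convergence, for steps of order $1/n$, follows [5] and again invokes [2]. I know of no earlier proof of the full theorem that avoids a separate recurrence or stability argument.

### 1.3 What is new

**Theorem 1.** *Assume that for some $c>0$,*

$$
q(x,y)\ge c\,\pi(y)\quad\text{for all }x,y, \tag{H}
$$

*and that almost surely*

$$
\sum_n\gamma_n=\infty,\qquad \sum_n\gamma_n^2<\infty,\qquad \sum_n|\gamma_{n+1}-\gamma_n|<\infty. \tag{S}
$$

*Then the algorithm converges. Moreover, the law of $X_n$ tends to $\pi_\star$ in total variation.*

This contains [6, Theorem 1]. Under the assumptions there, (H) holds with $c=\inf q/\sup\pi$, and monotonicity gives the last condition in (S).

We do not need symmetry of $q$, predictability of the steps, or a deterministic bound on them. We also drop $\inf\pi>0$, which [5] describes as its most restrictive assumption. For example, (H) allows $\mathsf X=\mathbb R^D$ when a random-walk proposal is mixed with a fixed density $\nu$ for which $\pi/\nu$ is bounded.

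**Theorem 2.** *Let $h:(0,\infty)\to(0,\infty)$ be non-increasing, with $\int_1^\infty h(s)\,ds/s<\infty$. Let $\gamma_n=h(S_{n-1})$ in (1). Then (S) holds for every $w_0$ and every sequence $J_1,J_2,\dots$. In particular, under (H), SHUS and SHUS$^\alpha$ converge.*

The main contribution is the proof, which rests on two observations.

First, [5, 6] average the increments of the vector $\theta_n$ and then apply a Lyapunov function whose gradient blows up at the boundary of the simplex. That order requires compactness. We instead average the increments of a Lyapunov function directly. After division by $\gamma_n$, their leading term is a bounded function of $X_n$ that changes by at most $\gamma_{n+1}$ in one step, however close $\theta_n$ is to the boundary. This removes part 1 above and the appeal to [2]. The same averaging lemma, with a one-step contraction, replaces part 3.

Second, part 4 needs no probability. It reduces to the single inequality (6) below.

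Several ingredients are known. The Lyapunov function and its one-step increment are due to Zhou and Bhatt [15]. They assumed a constant step and exact draws from $\pi_n$, and showed attraction to a neighbourhood of equilibrium. Up to normalization, their function is also the objective in [4]. Lemma 3(a) is a variant of [5, Proposition 3.1] and of the minorization for independence samplers in [12]. Lemma 4 uses the classical Poisson-equation decomposition [3]; see [1, 10] for its use in adaptive MCMC. The concluding argument for (i) is of Robbins–Siegmund type [13]. A globally smooth Lyapunov function is used in place of boundedness in [9], to obtain bounds in expectation for deterministic steps.

None of these results is assumed below. Beyond basic integration theory, we use only two facts:

- An $L^2$-bounded martingale converges a.s.
- Kronecker's lemma: if $\sum u_n/n$ converges, then $\frac1N\sum_{n\le N}u_n\to0$.

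## 2. Two lemmas

Assume (H) and (S) throughout Sections 2 and 3. Put

$$
\delta=c\min_i\theta_\star(i),\qquad
\varepsilon(\theta,\theta')=\max_{i,j}\frac{\theta(i)/\theta'(i)}{\theta(j)/\theta'(j)}-1 .
$$

By (1),

$$
\varepsilon(\theta_n,\theta_{n+1})\le\gamma_{n+1}. \tag{2}
$$

**Lemma 3.** *For all $\theta,\theta'$:*

*(a) $P_\theta(x,\cdot)\ge\delta\pi_\theta$ for every $x$.*

*(b) If $\|f\|\le1$ and $\varepsilon=\varepsilon(\theta,\theta')$, then $|\pi_{\theta'}f-\pi_\theta f|\le\varepsilon$ and $\|P_{\theta'}f-P_\theta f\|\le2\varepsilon$.*

*Proof.* (a) On $A_i$ we have $\pi_\theta=\pi_\theta(A_i)\,\pi/\theta_\star(i)\le\pi/\theta_\star(i)$. So (H) gives $q(x,y)\ge\delta\pi_\theta(y)$ and $q(y,x)\ge\delta\pi_\theta(x)$. Hence $k_\theta(x,y)\ge\delta\pi_\theta(y)$.

(b) Let $r=\pi_{\theta'}/\pi_\theta$. By the definition of $\varepsilon$, every ratio $r(y)/r(x)$ lies in $[(1+\varepsilon)^{-1},1+\varepsilon]$. Since $\pi_\theta r=1$, so does every value of $r$. Therefore $|\pi_{\theta'}-\pi_\theta|\le\varepsilon\pi_\theta$ and $|k_{\theta'}-k_\theta|\le\varepsilon k_\theta$. Integrate these bounds, using $\int k_\theta(x,y)\lambda(dy)\le1$. ∎

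By (a), $\delta\le1$, and $Q_\theta f:=P_\theta f-\delta\,\pi_\theta f$ defines a nonnegative kernel of mass $1-\delta$. Thus

$$
\|Q_\theta f\|\le(1-\delta)\|f\|,\qquad \pi_\theta Q_\theta=(1-\delta)\pi_\theta. \tag{3}
$$

We write $Q_n$ and $Q_\star$ as before.

**Lemma 4 (averaging).** *Let $\varphi_n=\varphi(\theta_n,\cdot)$, where $\varphi$ is jointly measurable, $|\varphi|\le1$, and $\|\varphi_{n+1}-\varphi_n\|\le\gamma_{n+1}$. Let $a_n\ge0$ be adapted, with $\sum a_n^2<\infty$ and $\sum|a_{n+1}-a_n|<\infty$ a.s. Then*

$$
\sum_{n\ge1}a_n\big(\varphi_n(X_n)-\pi_n\varphi_n\big)\quad\text{converges a.s.}
$$

*Proof.* Let $g_n=\sum_{k\ge0}Q_n^k\varphi_n$. By (3), $\|g_n\|\le1/\delta$ and $g_n=\varphi_n+Q_ng_n$. Integrating this identity against $\pi_n$ gives $\delta\,\pi_ng_n=\pi_n\varphi_n$. Hence

$$
g_n-P_ng_n=\varphi_n-\pi_n\varphi_n. \tag{4}
$$

Next,

$$
g_{n+1}-g_n=(\varphi_{n+1}-\varphi_n)+(Q_{n+1}-Q_n)g_{n+1}+Q_n(g_{n+1}-g_n).
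$$

By (2), (3) and Lemma 3(b), the three terms have norms at most $\gamma_{n+1}$, $3\gamma_{n+1}/\delta$ and $(1-\delta)\|g_{n+1}-g_n\|$. So $\|g_{n+1}-g_n\|\le4\gamma_{n+1}/\delta^2$.

Put $\xi_{n+1}=g_n(X_{n+1})-P_ng_n(X_n)$. Then $|\xi_{n+1}|\le2/\delta$ and $\mathbb E[\xi_{n+1}\mid\mathcal F_n]=0$. By (4), the $n$th term of our series equals

$$
a_n\xi_{n+1}+\big[a_ng_n(X_n)-a_{n+1}g_{n+1}(X_{n+1})\big]+(a_{n+1}g_{n+1}-a_ng_n)(X_{n+1}).
$$

We show that each of these three terms gives an a.s. convergent series.

For the first, fix an integer $K$ and replace $a_n$ by $a_n\mathbf 1_{\{a_1^2+\dots+a_n^2\le K\}}$. The partial sums then form a martingale with second moments at most $4K/\delta^2$, so they converge a.s. The replacement changes nothing on the event $\{\sum a_n^2\le K\}$, and the union of these events over $K$ has probability one.

The second series telescopes, and $a_n\|g_n\|\to0$.

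The third term is at most $|a_{n+1}-a_n|/\delta+4a_n\gamma_{n+1}/\delta^2$ in absolute value. This is summable by the hypotheses and the Cauchy–Schwarz inequality. ∎

## 3. Proof of Theorem 1

**Proof of (i).** Define

$$
Z_n=\sum_j\frac{\theta_\star(j)}{w_n(j)},\qquad p_n(i)=\pi_n(A_i)=\frac{\theta_\star(i)}{w_n(i)Z_n}.
$$

Since $\theta_n(i)$ is proportional to $\theta_\star(i)/p_n(i)$, it suffices to show that $p_n(i)\to1/d$ for each $i$. We measure the distance from uniformity by

$$
V_n=-\sum_i\log\big(d\,p_n(i)\big),\qquad
D_n=\sum_i\Big(p_n(i)-\frac1d\Big)^2=\sum_ip_n(i)^2-\frac1d .
$$

Note that $V_n=\sum_i\psi(d\,p_n(i))$, where $\psi(t)=t-1-\log t$. The function $\psi$ is nonnegative, and $\psi(t)\to0$ if and only if $t\to1$. So $V_n\ge0$, and we must show $V_n\to0$.

By (1), $1/w_{n-1}(i)=(1+\gamma_n\mathbf 1_{\{i=J_n\}})/w_n(i)$. Hence $Z_{n-1}=Z_n\big(1+\gamma_np_n(J_n)\big)$. Up to an additive constant, $V_n=\sum_i\log w_n(i)+d\log Z_n$. Therefore

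$$
V_n-V_{n-1}=\log(1+\gamma_n)-d\log\big(1+\gamma_np_n(J_n)\big)
=\gamma_n\big(1-d\,p_n(J_n)\big)+R_n ,
$$

where $|R_n|\le d\gamma_n^2/2$, because $0\le t-\log(1+t)\le t^2/2$ for $t\ge0$.

Let $\varphi_n(x)=p_n(I(x))$. Then $\varphi_n(X_n)=p_n(J_n)$ and $\pi_n\varphi_n=D_n+1/d$. Summing the increments of $V_n$ gives

$$
V_N+d\sum_{n=1}^N\gamma_nD_n
=V_0-d\sum_{n=1}^N\gamma_n\big(\varphi_n(X_n)-\pi_n\varphi_n\big)+\sum_{n=1}^NR_n. \tag{5}
$$

By (2) and Lemma 3(b), $\|\varphi_{n+1}-\varphi_n\|\le\gamma_{n+1}$. So Lemma 4 applies with $a_n=\gamma_n$, and the right side of (5) has a finite limit a.s.

Since $V_N\ge0$ and $D_n\ge0$, it follows that $\sum\gamma_nD_n<\infty$, and then that $V_N$ converges. Since $\sum\gamma_n=\infty$, we have $D_n\to0$ along a subsequence. Along that subsequence $p_n(i)\to1/d$, so $V_n\to0$. The limit of $V_n$ is therefore $0$, which proves (i).

**Proof of (ii).** We may assume $\|f\|\le1$. By (i), $\varepsilon_n:=\varepsilon(\theta_n,\theta_\star)\to0$ a.s. Thus $\pi_nf\to\pi_\star f$ a.s., by Lemma 3(b). Lemma 4 with $\varphi_n=f$ and $a_n=1/n$, followed by Kronecker's lemma, gives

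$$
\frac1N\sum_{n=1}^N\big(f(X_n)-\pi_nf\big)\to0\quad\text{a.s.}
$$

This proves the law of large numbers.

Now let $\Delta_n=\sup_{\|f\|\le1}|\mathbb Ef(X_n)-\pi_\star f|\le2$. Since $\pi_\star P_\star=\pi_\star$ and $P_\star f-Q_\star f$ is constant,

$$
\mathbb Ef(X_{n+1})-\pi_\star f
=\big(\mathbb E\,Q_\star f(X_n)-\pi_\star Q_\star f\big)+\mathbb E\,(P_nf-P_\star f)(X_n).
$$

By (3) and Lemma 3(b),

$$
\Delta_{n+1}\le(1-\delta)\Delta_n+2\,\mathbb E\min\{1,\varepsilon_n\}.
$$

The last term tends to $0$ by dominated convergence. Hence $\limsup\Delta_n\le(1-\delta)\limsup\Delta_n$, so $\Delta_n\to0$. This is convergence in total variation, and it completes (ii).

**Proof of (iii).** Let $F(x)=d\,\theta_\star(I(x))f(x)$. Since $\pi_\star(x)=\pi(x)/\big(d\,\theta_\star(I(x))\big)$, we have $\pi_\star F=\pi f$. Also,

$$
|Y_n-F(X_n)|\le d\,\|f\|\max_i|\theta_{n-1}(i)-\theta_\star(i)|.
$$

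The right side is bounded and tends to $0$ a.s. So its expectation tends to $0$, and its Cesàro means tend to $0$ a.s. Now apply (ii) to $F$. ∎

## 4. Proof of Theorem 2

The sequence $S_n$ increases, so $\gamma_n$ is non-increasing and $\sum|\gamma_{n+1}-\gamma_n|\le\gamma_1$.

Suppose that $\sum\gamma_n<\infty$. Then $S_n\le S_0\prod_{k\le n}(1+\gamma_k)$ is bounded by some $M$. This gives $\gamma_n\ge h(M)>0$ for all $n$, a contradiction. So $\sum\gamma_n=\infty$.

For square summability, note that $h(s)\ge h(S_n)=\gamma_{n+1}$ whenever $s\le w_n(J_n)$. Only the weight with index $J_n$ changes at step $n$, so

$$
\sum_{i=1}^d\int_{w_{n-1}(i)}^{w_n(i)}\frac{h(s)}s\,ds
\ \ge\ \gamma_{n+1}\log(1+\gamma_n)
\ \ge\ \frac{\gamma_{n+1}^2}{1+\gamma_1}. \tag{6}
$$

The second inequality uses $\log(1+t)\ge t/(1+t)$ and $\gamma_{n+1}\le\gamma_n\le\gamma_1$. Summing over $n$, the left side telescopes:

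$$
\sum_{n\ge2}\gamma_n^2\le(1+\gamma_1)\sum_{i=1}^d\int_{w_0(i)}^\infty\frac{h(s)}s\,ds<\infty .
$$

This proves (S).

SHUS has $h(s)=b/s$, which satisfies the hypotheses. SHUS$^\alpha$ has $h(s)=b\,[\log(1+s)]^{-\alpha/(1-\alpha)}$, which satisfies them because $\alpha/(1-\alpha)>1$. Theorem 1 therefore applies to both. ∎

## 5. Two consequences

The proofs of the main results are complete. We finish by recovering the step-size asymptotics of [6] and the convergence of the linearized algorithm of [5].

**Corollary 5** ([6, Corollary 2 and Proposition 4]). *Assume (H). For SHUS, $w_n/n\to b\,\theta_\star/d$ and $n\gamma_n\to d$ a.s. For SHUS$^\alpha$, $n^\alpha\gamma_n\to b^{1-\alpha}d^\alpha(1-\alpha)^\alpha$ a.s.*

*Proof.* By (1),

$$
S_n-S_{n-1}=S_{n-1}h(S_{n-1})\,\theta_{n-1}(J_n).
$$

By (iii) with $f=1$, the Cesàro means of $\theta_{n-1}(J_n)$ tend to $1/d$ a.s.

For SHUS, $sh(s)=b$, so $S_n/n\to b/d$. Together with (i), this gives both claims.

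For SHUS$^\alpha$, put $L(s)=[\log(1+s)]^{1/(1-\alpha)}$. Then $L'(s)\,s\,h(s)\to b/(1-\alpha)$ as $s\to\infty$. Since $\gamma_n\to0$, we have $S_n\to\infty$ and $S_n/S_{n-1}\to1$. Hence $L'(s)/L'(S_{n-1})\to1$ uniformly for $s\in[S_{n-1},S_n]$. The mean value theorem gives

$$
L(S_n)-L(S_{n-1})=\frac b{1-\alpha}\,\theta_{n-1}(J_n)+o(1).
$$

Thus $L(S_n)/n\to b/(d(1-\alpha))$. The claim follows from $\gamma_{n+1}=b\,L(S_n)^{-\alpha}$. ∎

**The linearized update.** The algorithm of [5] uses

$$
\theta_n(i)=\theta_{n-1}(i)\Big(1+\eta_n\big(\mathbf 1_{\{i=J_n\}}-\theta_{n-1}(J_n)\big)\Big),
$$

where $\eta_n\in[0,1)$ is deterministic and non-increasing, with $\sum\eta_n=\infty$ and $\sum\eta_n^2<\infty$. This is exactly the normalized form of (1) with the adapted steps

$$
\gamma_n=\frac{\eta_n}{1-\eta_n\theta_{n-1}(J_n)}.
$$

Since $0\le\gamma_n-\eta_n\le\eta_n^2/(1-\eta_1)$, condition (S) holds. So under (H), this algorithm also converges, by Theorem 1.

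## References

1. C. Andrieu and É. Moulines. On the ergodicity properties of some adaptive MCMC algorithms. *Ann. Appl. Probab.* 16 (2006), 1462–1505.
2. C. Andrieu, É. Moulines and P. Priouret. Stability of stochastic approximation under verifiable conditions. *SIAM J. Control Optim.* 44 (2005), 283–312.
3. A. Benveniste, M. Métivier and P. Priouret. *Adaptive Algorithms and Stochastic Approximations.* Springer, 1990.
4. C. Dai and J. S. Liu. Wang–Landau algorithm as stochastic optimization and its acceleration. *Phys. Rev. E* 101 (2020), 033301. arXiv:1907.11985.
5. G. Fort, B. Jourdain, E. Kuhn, T. Lelièvre and G. Stoltz. Convergence of the Wang–Landau algorithm. *Math. Comp.* 84 (2015), 2297–2327. arXiv:1207.6880.
6. G. Fort, B. Jourdain, T. Lelièvre and G. Stoltz. Self-Healing Umbrella Sampling: convergence and efficiency. *Stat. Comput.* 27 (2017), 147–168. Numbering follows arXiv:1410.2109.
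7. G. Fort, B. Jourdain, T. Lelièvre and G. Stoltz. Convergence and efficiency of adaptive importance sampling techniques with partial biasing. *J. Stat. Phys.* 171 (2018), 220–268. arXiv:1610.09194.
8. G. Fort, É. Moulines and P. Priouret. Convergence of adaptive and interacting Markov chain Monte Carlo algorithms. *Ann. Statist.* 39 (2011), 3262–3289.
9. B. Karimi, B. Miasojedow, É. Moulines and H.-T. Wai. Non-asymptotic analysis of biased stochastic approximation scheme. *COLT* 2019. arXiv:1902.00629.
10. P. Laitinen and M. Vihola. An invitation to adaptive Markov chain Monte Carlo convergence theory. arXiv:2408.14903 (2024).
11. S. Marsili, A. Barducci, R. Chelli, P. Procacci and V. Schettino. Self-healing umbrella sampling: a non-equilibrium approach for quantitative free energy calculations. *J. Phys. Chem. B* 110 (2006), 14011–14013.
12. K. L. Mengersen and R. L. Tweedie. Rates of convergence of the Hastings and Metropolis algorithms. *Ann. Statist.* 24 (1996), 101–121.
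13. H. Robbins and D. Siegmund. A convergence theorem for non negative almost supermartingales and some applications. In *Optimizing Methods in Statistics*, Academic Press, 1971, 233–257.
14. F. Wang and D. P. Landau. Efficient, multiple-range random walk algorithm to calculate the density of states. *Phys. Rev. Lett.* 86 (2001), 2050–2053.
15. C. Zhou and R. N. Bhatt. Understanding and improving the Wang–Landau algorithm. *Phys. Rev. E* 72 (2005), 025701. arXiv:cond-mat/0306711.
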